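\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sing}{Sing}

\title[Higher-rank numerical ranges via Rolle's theorem]{The algebraic geometry of higher-rank numerical ranges via Rolle's theorem}
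\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ni\~no-Cortes and Vinzant extended Kippenhahn's theorem to the higher-rank numerical range of a matrix and gave an algorithm that computes this set, whatever its dimension. We give short proofs of their boundary theorem, of their description of the ranges without interior, and of the correctness of their algorithm. The geometric statements all follow from the half-plane description of Li and Sze and one lemma of one-variable calculus.
\end{abstract}

\maketitle

\section{Introduction}

For $A\in\C^{n\times n}$ and $1\le k\le n$, the \emph{rank-$k$ numerical range} of $A$ is
\[
\Lambda_k(A)=\{\mu\in\C : X^*AX=\mu I_k \text{ for some } X\in\C^{n\times k} \text{ with } X^*X=I_k\}.
\]
The definition is due to Choi, Kribs and \.Zyczkowski \cite{CKZ}, and $k=1$ gives the classical numerical range. Write $A=\Re A+\ii\,\Im A$ with $\Re A$ and $\Im A$ Hermitian. Kippenhahn \cite{Kip} recovered $\Lambda_1(A)$ from the polynomial
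\[
f_A=\det(tI_n+x\,\Re A+y\,\Im A),
\]
as the convex hull of the real affine part of the curve dual to $f_A=0$. See \cite{PSW} for a modern account.

Convexity for all $k$ was established by Woerdeman \cite{Woe} and by Li and Sze \cite{LS}. Identify $\mu=a+\ii b$ with $(a,b)\in\R^2$, and for $u=(x,y)\in\R^2$ let $\lambda_1(u)\ge\dots\ge\lambda_n(u)$ be the eigenvalues of $x\,\Re A+y\,\Im A$. Then \cite[Theorem 2.2]{LS} states that
\begin{equation}\label{eq:LS}
\Lambda_k(A)=\{\mu\in\R^2 : \ip{\mu}{u}\le\lambda_k(u)\text{ for all }u\in\R^2\}.
\end{equation}

The relation between $\Lambda_k(A)$ and the curve $f_A=0$ was studied by Chien and Nakazato \cite{CN}, by Gau and Wu \cite{GW}, and by Bebiano, da Provid\^encia and Spitkovsky \cite{BPS}. Starting from \eqref{eq:LS}, Ni\~no-Cortes and Vinzant \cite{NV} obtained a description that covers singular curves and degenerate ranges; see also the thesis \cite{Thesis}. Their generalization of Kippenhahn's theorem places the boundary of $\Lambda_k(A)$ on a curve $g_A=0$, made up of the dual curve and the lines dual to singular points. When $\Lambda_k(A)$ is a segment or a point, they locate it among certain special tangent lines. These results lead to their final theorem \cite[Theorem 7.3]{NV}, that an explicit algorithm computes $\Lambda_k(A)$.

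\begin{example}
For $A=(2)\oplus\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$ we have $f_A=(t+2x)(t^2-x^2-y^2)$. Substituting $t=-ax-by$ gives a binary cubic with discriminant
\[
4\,(a^2+b^2-1)\,\bigl(3b^2-(2-a)^2\bigr)^2 .
\]
Its square-free part is $g_A$. It defines the unit circle and the two tangents to that circle from the point $2$, and $\Lambda_1(A)$ is the convex hull of the circle and this point.
\end{example}

The purpose of this paper is to prove these results more simply. Like \cite{NV}, we take \eqref{eq:LS} as the starting point. The proof given there passes through the dual cone of $\Lambda_k(A)$ and the faces of the convex hull of a space curve. It also uses differentiability of eigenvalues, obtained from a lemma on hyperbolic polynomials \cite[Lemma 2.4]{PV}, piecewise monotonicity of semialgebraic functions, and a divisibility lemma for minors. We need none of these. The reason is that a continuous function is not injective near a minimum, and Rolle's theorem turns this into a multiple root. The argument never differentiates an eigenvalue, so it treats smooth and singular points alike.

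Section~\ref{sec:prelim} expresses the definitions of \cite{NV} through restrictions to lines, and Section~\ref{sec:member} recalls their membership test. Section~\ref{sec:boundary} contains the calculus lemma and the boundary theorem \cite[Theorem 5.4]{NV}. In Section~\ref{sec:low} the same lemma gives \cite[Theorems 6.8 and 6.3]{NV}, both under weaker hypotheses. We deduce \cite[Theorem 7.3]{NV} in Section~\ref{sec:alg} and end with two examples in Section~\ref{sec:examples}. No result of \cite{NV} is assumed.

Several ingredients are borrowed. The membership test and its proof are condensed from \cite{NV}. Tight inequalities in \eqref{eq:LS} are used in both \cite{GW} and \cite{NV}, and \cite{NV} already treats an endpoint of a segment as an infimum that is attained or approached at infinity. That alternative is familiar in polynomial optimization as the one between critical and asymptotic critical values; see for instance \cite{ET}. The half-plane step in Theorem~\ref{thm:point} is the usual argument for optimality conditions in the manner of John \cite{John}. Computing a dual curve by a discriminant is classical \cite[Chapter 1]{GKZ}.

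\section{Preliminaries on plane curves}\label{sec:prelim}

\subsection{Notation}
Fix $A$ and $k$, and put $\Lambda=\Lambda_k(A)$. The functions $\lambda_j$ are continuous and positively homogeneous, and $\lambda_k(-u)=-\lambda_{n-k+1}(u)$. Define
\[
\delta_\mu(u)=\lambda_k(u)-\ip{\mu}{u}.
\]
By \eqref{eq:LS}, the set $\Lambda$ is compact and convex, and $\mu\in\Lambda$ if and only if $\delta_\mu\ge0$. Evaluating at $\pm u$ gives
\begin{equation}\label{eq:sandwich}
\lambda_{n-k+1}(u)\le\ip{\mu}{u}\le\lambda_k(u)\qquad\text{for all }\mu\in\Lambda,\ u\in\R^2.
\end{equation}

Let $f\in\R[t,x,y]$ be the square-free part of $f_A$ and let $m=\deg f$. As in \cite{NV}, we assume that $f_A$ is not a power of a linear form, so $m\ge2$. We write $\V(f)\subset\PP^2(\C)$ for the curve $f=0$ and $\Sing(f)$ for its finite set of singular points. Since $f_A(t,u)=\prod_j(t+\lambda_j(u))$, we have
\begin{equation}\label{eq:root}
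f(-\lambda_j(u),u)=0\qquad\text{for all $j$ and all }u\in\R^2.
\end{equation}

\subsection{Lines through a point}

\begin{definition}
Let $f$ have multiplicity $d\ge0$ at $p\in\PP^2(\C)$. A line through $p$ is \emph{$p$-tangent} if the restriction of $f$ to it vanishes to order greater than $d$ at $p$, or to order at least two at another point. A line is \emph{tritangent} if the restriction vanishes to order at least two at three distinct points.
\end{definition}

Choose linear coordinates $(z,r,s)$ in which $p=[0:0:1]$. In these coordinates $f$ has degree $e=m-d$ in $s$, so setting $r=1$ gives a polynomial
\begin{equation}\label{eq:P}
P(z,s)=P_e(z)s^e+\dots+P_0(z),\qquad P_e\neq0.
\end{equation}

\begin{lemma}\label{lem:pencil}
The line $z=cr$ is $p$-tangent if and only if $P_e(c)=0$ or $P(c,\cdot)$ has a multiple root. These $c$ are the roots of the nonzero polynomial $P_e\cdot\Disc_s(P)$, where $\Disc_s(P)=1$ if $e\le1$. In particular, only finitely many lines are $p$-tangent.
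\end{lemma}

\begin{proof}
The restriction of $f$ to the line is $\sum_{j\le e}P_j(c)r^{m-j}s^j$, and $p$ is the point $r=0$. This gives the criterion. Since $P$ is square-free in $\C[z,s]$, it is square-free in $\C(z)[s]$ by Gauss's lemma, so $\Disc_s(P)\ne0$.
\end{proof}

\subsection{The polynomial $g_A$}
To $\mu=(a,b)$ we attach the linear form $\ell_\mu=t+ax+by$, and we use the same name for the line it defines. The restriction of $f$ to this line is the binary form
\[
F_\mu(x,y)=f(-ax-by,x,y).
\]
It is zero exactly when $\ell_\mu$ divides $f_A$, which happens for finitely many $\mu$. A nonzero $u=(x,y)\in\C^2$ is a \emph{multiple root} of $F_\mu$ if $F_\mu$ and $\nabla F_\mu$ vanish at $u$. With $p=(-ax-by,x,y)$, the chain rule shows that this is equivalent to
\begin{equation}\label{eq:chain}
f(p)=0\quad\text{and}\quad\nabla f(p)=\partial_tf(p)\cdot(1,a,b).
\end{equation}
In words, either $p$ is a singular point of $\V(f)$, or it is a smooth point with tangent line $\ell_\mu$.

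The polynomial $g_A\in\R[a,b]$ of \cite[Definition 5.2]{NV} is the square-free equation of the set of $\mu\in\C^2$ for which $\ell_\mu$ contains such a point $p$. That set is the zero set of the discriminant of $F_\mu$ as a binary form of degree $m$. Hence $g_A$ exists, and
\[
g_A\text{ is the square-free part of }\Disc(F_\mu).
\]
This discriminant is not identically zero, by Lemma~\ref{lem:pencil} applied to any point $p\ne[1:0:0]$ outside $\V(f)$.

\section{Deciding membership in $\Lambda_k(A)$}\label{sec:member}

Given $\mu=(a,b)\in\R^2$, write $f_A=\ell_\mu^{\,c}\tilde f$ with $\ell_\mu\nmid\tilde f$. Then $h(y)=\tilde f(-a-by,1,y)$ is a nonzero polynomial. Choose a point $s_i$ in each connected component of $\{y\in\R: h(y)\ne0\}$.

\begin{proposition}[Membership test]\label{prop:member}
The point $\mu$ lies in $\Lambda$ if and only if
\[
\lambda_{n-k+1}(1,s_i)\le a+bs_i\le\lambda_k(1,s_i)\qquad\text{for all }i.
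\]
\end{proposition}

\begin{proof}
Necessity is \eqref{eq:sandwich}. For sufficiency, put $\eta_j(y)=\lambda_j(1,y)-a-by$. Since
\[
\prod_j\bigl(t+\eta_j(y)\bigr)=t^c\,\tilde f(t-a-by,1,y),
\]
exactly $c$ of the $\eta_j$ vanish at any $y$ with $h(y)\ne0$. The others stay nonzero nearby, so these $c$ stay zero. Thus each $\eta_j$ has constant sign ($+$, $-$ or $0$) on each component. The inequalities at the $s_i$ therefore give $\delta_\mu(\pm(1,y))\ge0$ for all but finitely many $y$. By homogeneity and continuity, $\delta_\mu\ge0$.
\end{proof}

\section{The boundary of $\Lambda_k(A)$}\label{sec:boundary}

Every tangency statement below comes from the following lemma.

\begin{lemma}\label{lem:rolle}
Let $P\in\R[z,s]$ be written as in \eqref{eq:P}, and let $\varphi:\R\to[0,\infty)$ be continuous with $P(\varphi(s),s)=0$ for all $s$.
\begin{itemize}
\item[(i)] If $\varphi(s_0)=0$, then $P(0,s_0)=\partial_sP(0,s_0)=0$.
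\item[(ii)] If $\varphi$ has no zero but $\inf\varphi=0$, then $P_e(0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $\partial_sP(0,s_0)\ne0$. Choose an open interval $I\ni s_0$ so small that $\partial_sP$ has no zero on $\varphi(I)\times I$. By Rolle's theorem, $P(z,\cdot)$ has at most one zero in $I$ for each $z\in\varphi(I)$. So $\varphi$ is injective on $I$, hence strictly monotone. This is impossible, because $\varphi$ has a minimum at $s_0$.

(ii) Take $s_j$ with $\varphi(s_j)\to0$. As $\varphi$ has no zero, $|s_j|\to\infty$. Then $0=s_j^{-e}P(\varphi(s_j),s_j)\to P_e(0)$.
\end{proof}

By \eqref{eq:root}, the lemma applies for any $\mu\in\Lambda$ and $u,w\in\R^2$ to the pair
\begin{equation}\label{eq:pair}
\varphi(s)=\delta_\mu(u+sw),\qquad P(z,s)=f\bigl(-z-\ip{\mu}{u+sw},\,u+sw\bigr).
\end{equation}

\begin{corollary}\label{cor:contact}
If $\mu\in\Lambda$, then every zero $u\neq0$ of $\delta_\mu$ is a multiple root of $F_\mu$.
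\end{corollary}

\begin{proof}
For every $w\in\R^2$, Lemma~\ref{lem:rolle}(i) shows that $s^2$ divides $P(0,s)=F_\mu(u+sw)$.
\end{proof}

If $\delta_\mu\ge\varepsilon>0$ on the unit circle, then $\delta_{\mu+v}=\delta_\mu-\ip{v}{\cdot}$ is nonnegative whenever $|v|\le\varepsilon$. By compactness of the circle, it follows that
\begin{equation}\label{eq:interior}
\delta_\mu>0\text{ on the unit circle}\quad\Longrightarrow\quad\mu\text{ is an interior point of }\Lambda.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.4]{NV}}]\label{thm:boundary}
The polynomial $g_A$ vanishes on the boundary of $\Lambda_k(A)$.
\end{theorem}

\begin{proof}
Let $\mu$ be a boundary point. Then $\delta_\mu\ge0$, and by \eqref{eq:interior} it has a zero on the unit circle. This zero is a multiple root of $F_\mu$ by Corollary~\ref{cor:contact}, so $g_A(\mu)=0$.
\end{proof}

\section{Segments and points}\label{sec:low}

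A real point $p=[p_0:w]$ with $w\in\R^2\setminus\{0\}$ determines the line
\[
L_p=\{\mu\in\R^2:\ell_\mu(p)=0\}=\{\mu\in\R^2:p_0+\ip{\mu}{w}=0\}.
\]
Call $p$ \emph{antipodal} if $-p_0=\lambda_k(w)=\lambda_{n-k+1}(w)$. This does not depend on the real representative of $p$. By \eqref{eq:sandwich},
\begin{equation}\label{eq:line}
\Lambda\subseteq L_p\qquad\text{for every antipodal point }p.
\end{equation}
The next theorem is proved in \cite[Theorem 6.8]{NV} for antipodal $p$. It holds for every chord of $\Lambda$. We regard a single point as a segment that is its own endpoint.

\begin{theorem}\label{thm:chord}
Let $p=[p_0:w]$ be real with $w\ne0$. If $\mu$ is an endpoint of $\Lambda\cap L_p$, then $\ell_\mu$ is $p$-tangent. In particular, if $p$ is antipodal, then
\[
\Lambda=\conv\{\mu\in\Lambda:\ell_\mu\text{ is $p$-tangent}\}.
\]
\end{theorem}

\begin{proof}
Choose a unit vector $u\perp w$ with $\mu+\varepsilon u\notin\Lambda$ for all $\varepsilon>0$, and define $\varphi$ and $P$ by \eqref{eq:pair}. Suppose that $\varphi\ge\varepsilon>0$. Then
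\[
\delta_\mu(ru+sw)\ge\varepsilon r=\ip{\varepsilon u}{ru+sw}\qquad\text{for all }r,s\in\R,
\]
by homogeneity if $r>0$ and because $\delta_\mu\ge0$ if $r\le0$. This says that $\mu+\varepsilon u\in\Lambda$, a contradiction. So $\inf\varphi=0$, and by Lemma~\ref{lem:rolle} either $P(0,\cdot)$ has a multiple root or $P_e(0)=0$.

Let $(z,r,s)$ be the coordinates for the basis $(-1,0,0)$, $(-\ip{\mu}{u},u)$, $(-\ip{\mu}{w},w)$. In them $p=[0:0:1]$, the line $\ell_\mu$ is $z=0$, and $P$ is the polynomial \eqref{eq:P}. So $\ell_\mu$ is $p$-tangent by Lemma~\ref{lem:pencil}. The last assertion follows from \eqref{eq:line}.
\end{proof}

Let $S$ be the set of antipodal points that lie in $\Sing(f)$. In \cite[Theorem 6.3]{NV}, the following conclusion is reached when there are no antipodal points at all.

\begin{theorem}\label{thm:point}
Suppose that $S=\emptyset$ and that $\Lambda$ is nonempty with empty interior. Then $\Lambda$ is a single point $\mu$, and $\ell_\mu$ divides $f_A$ or is tritangent.
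\end{theorem}

\begin{proof}
Consider any $\mu\in\Lambda$ with $F_\mu\ne0$, and let $Z$ be the set of zeros of $\delta_\mu$ on the unit circle.

First, $Z$ lies in no open half-plane $\{u:\ip{v}{u}<0\}$. Otherwise $\delta_\mu$ has a positive minimum on the half circle where $\ip{v}{u}\ge0$. For small $\varepsilon>0$, the function $\delta_{\mu+\varepsilon v}=\delta_\mu-\varepsilon\ip{v}{\cdot}$ is then positive on both halves of the circle, and \eqref{eq:interior} gives an interior point of $\Lambda$.

Second, $Z$ contains no pair $\pm w$. Otherwise $p=(-\ip{\mu}{w},w)$ is antipodal. Take real $u_j\to w$ with $F_\mu(u_j)\ne0$. By \eqref{eq:root}, both inequalities in \eqref{eq:sandwich} are strict at $u_j$. So $-\lambda_k(u_j)$ and $-\lambda_{n-k+1}(u_j)$ are distinct roots of $f(\cdot,u_j)$, and Rolle's theorem gives a zero of $\partial_tf(\cdot,u_j)$ between them. Both roots tend to $-\ip{\mu}{w}$, so $\partial_tf(p)=0$. Corollary~\ref{cor:contact} and \eqref{eq:chain} now give $\nabla f(p)=0$, contrary to $S=\emptyset$.

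A set of at most two unit vectors with no opposite pair lies in an open half-plane. Hence $Z$ contains three vectors, no two of them proportional, and $\ell_\mu$ is tritangent by Corollary~\ref{cor:contact}. Moreover, $\mu$ is an extreme point of $\Lambda$: if $\mu\pm v\in\Lambda$, then $\mp\ip{v}{u}=\delta_{\mu\pm v}(u)\ge0$ for all $u\in Z$, so $v=0$.

Since $F_\mu=0$ for only finitely many $\mu$, all but finitely many points of the convex set $\Lambda$ are extreme. So $\Lambda$ is a single point $\mu$, and either $F_\mu=0$ or $\ell_\mu$ is tritangent.
\end{proof}

\section{The algorithm}\label{sec:alg}

We restate \cite[Algorithm 4]{NV} in our notation. Each intersection with $\Lambda$ below is found by applying Proposition~\ref{prop:member} to a finite list of points. A segment is returned by its endpoints.

\begin{algo}\label{alg:main}
Given $A$ and $k$, compute $S$ and its span $V\subseteq\PP^2(\R)$.
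\begin{enumerate}
\item If $\dim V=2$, return $\emptyset$.
\item If $\dim V=1$, write $V$ as the line $\ell_\mu$ and return $\{\mu\}\cap\Lambda$.
\item If $S=\{p\}$, compute $\mathcal T=\{\mu\in L_p:\ell_\mu\text{ is $p$-tangent}\}$ by Lemma~\ref{lem:pencil} and return $\conv(\mathcal T\cap\Lambda)$.
\item If $S=\emptyset$, compute $g_A$ and a set $\mathcal R$ of representatives of the bounded connected components of $\{\mu\in\R^2:g_A(\mu)\ne0\}$.
\begin{enumerate}
\item If $\mathcal R\cap\Lambda\ne\emptyset$, report dimension two and return $g_A$ and $\mathcal R\cap\Lambda$.
\item Otherwise return $\mathcal C\cap\Lambda$, where $\mathcal C=\{\mu\in\R^2:\ell_\mu\text{ divides $f_A$ or is tritangent}\}$.
\end{enumerate}
\end{enumerate}
\end{algo}

The following is \cite[Theorem 7.3]{NV}, where it is stated for $k<(n+1)/2$.

\begin{theorem}\label{thm:main}
Suppose that $f_A$ is not a power of a linear form, and let $1\le k\le n$. If $\Lambda_k(A)$ has dimension two, then Algorithm~\ref{alg:main} ends in step \textup{(4a)}. In that case $g_A$ vanishes on the boundary of $\Lambda_k(A)$, and the points returned represent exactly the components of $\{g_A\ne0\}$ contained in $\Lambda_k(A)$. In all other cases the algorithm returns $\Lambda_k(A)$ itself, which in step \textup{(4b)} has at most one point.
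\end{theorem}

\begin{proof}
If $\nu\in\Lambda$, then $\ell_\nu$ vanishes on $V$ by \eqref{eq:line}. This justifies steps (1) and (2). In step (2) the line $V$ does have the form $\ell_\mu$: an antipodal point $[p_0:w]$ is determined by $[w]\in\PP^1(\R)$, so the line through two of them misses $[1:0:0]$. Step (3) is Theorem~\ref{thm:chord}.

Let $S=\emptyset$. By Theorem~\ref{thm:boundary}, no component of $\{g_A\ne0\}$ meets the boundary of $\Lambda$. So each is either disjoint from $\Lambda$, or contained in its interior and hence bounded. As $g_A$ is not the zero polynomial, a component of the second kind exists exactly when $\Lambda$ has interior. This justifies step (4a). In step (4b) the interior is empty, so by Theorem~\ref{thm:point} the set $\Lambda$ is empty or a single point of $\mathcal C$.
\end{proof}

\begin{remark}[The lists of candidates]
The sets $S$ and $\mathcal T$ are finite by Section~\ref{sec:prelim}, and so is $\mathcal C$. Indeed, a tritangent through a singular point $p$ is $p$-tangent, so Lemma~\ref{lem:pencil} applies. Any other tritangent is tangent at several smooth points, and a reduced complex plane curve has only finitely many such lines, by projective biduality \cite[Chapter 1]{GKZ}. These semialgebraic sets, and $\mathcal R$, can be computed by cylindrical algebraic decomposition \cite{BPR}.

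The formula in \cite[Definition 6.2]{NV} also allows the three points of a tritangent to coincide. This only enlarges $\mathcal C$, so it does not change $\mathcal C\cap\Lambda$ in step (4b). We require distinct points because otherwise every line through a point of multiplicity six would qualify.
\end{remark}

\section{Two examples}\label{sec:examples}

\begin{example}
Part (ii) of Lemma~\ref{lem:rolle} cannot be dispensed with. The $4\times4$ matrix of \cite[Example 3.7]{NV} has $f_A=t^4-5t^2x^2+4x^4-t^2y^2$. For $k=2$ the point $p=[0:0:1]$ is antipodal and $\Lambda=\{0\}$. With $\mu=0$, $u=(1,0)$ and $w=(0,1)$, formula \eqref{eq:pair} gives
\[
P(z,s)=-z^2s^2+z^4-5z^2+4 .
\]
Since $P(0,s)=4$, the function $\varphi$ has no zero. The line $t=0$ is $p$-tangent because the leading coefficient $-z^2$ vanishes at $z=0$.
\end{example}

\begin{example}
Let $c_1,c_2,c_3$ be the cube roots of unity, let $A=\bigoplus_j\left(\begin{smallmatrix}c_j&2\\0&c_j\end{smallmatrix}\right)$, and let $k=3$. The eigenvalues at $u$ are $\ip{c_j}{u}\pm|u|$, so $\lambda_3(u)=|u|+\min_j\ip{c_j}{u}$. Thus $\Lambda$ is the intersection of the closed unit discs centered at the $c_j$, which is $\{0\}$. The set $Z$ in the proof of Theorem~\ref{thm:point} is $\{-c_1,-c_2,-c_3\}$, and these are the three double roots of
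\[
F_0(u)=\prod_j\bigl(\ip{c_j}{u}^2-|u|^2\bigr)=-\prod_j\ip{\ii c_j}{u}^2 .
\]
\end{example}

\end{document}
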